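\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\uloc}[1]{\llbracket#1\rrbracket}

\begin{document}
\title[Ideal compressible MHD system with damping]{Global existence and
asymptotic profile of solutions to the ideal compressible MHD system with
damping in $\R^3$}
\author{Claude}
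\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-isentropic ideal compressible MHD system in $\R^3$, with
friction on the velocity as the only dissipation. We prove that small, mildly
localized perturbations of a constant state with any nonzero magnetic field
produce global smooth solutions, which decay in $L^2$ at the optimal rate
$t^{-1/4}$, apart from the transported entropy. The leading term at large
times is nonlinear. It is a self-similar copy of the two-dimensional Euler flow
that joins the identity to the field line mapping of the initial magnetic
field. The proof interpolates both with a negative Sobolev norm and with a
slowly growing high order norm. This reduces the system to a heat equation
along the field lines with no loss of derivatives. The incompressible system is
covered as well.
\end{abstract}

\maketitle

\section{Introduction}

A perfectly conducting inviscid gas subject to friction obeys the ideal
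compressible magnetohydrodynamic (MHD) system with damping:
\begin{equation}\label{MHD}
\left\{
\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\\
\rho(\pa_tu+u\cdot\na u)+\na P=(\na\times B)\times B-\frac1\tau\rho u,\\
\pa_tS+u\cdot\na S=0,\\
\pa_tB=\na\times(u\times B),\quad \dv B=0,\\
(\rho,u,S,B)|_{t=0}=(\rho_0,u_0,S_0,B_0).
\end{array}\right.
\end{equation}
Here $\rho,u,S,B$ are the density, velocity, entropy and magnetic field, and
$1/\tau>0$ is the friction coefficient. The pressure is $P=p(\rho e^S)$, with
$p$ smooth and $p'>0$. This includes the polytropic gases, in suitable units of
entropy, and all barotropic gases when $S\equiv0$.

Without magnetic field, friction prevents small smooth solutions from forming
shocks \cite{STW}. The same holds for balance laws with a dissipative entropy
under the Shizuta--Kawashima condition \cite{SK,Y}. A background magnetic field
destroys this condition even for isentropic flows, because the Alfv\'en and
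slow modes are undamped on the plane of frequencies orthogonal to the field.
For the incompressible version of \eqref{MHD}, small global solutions were
constructed in $\R^2$ by Wu, Wu and Xu \cite{WWX} (see also \cite{JKL}), in a
horizontally periodic three-dimensional slab by Jiang, Jiang and Zhao
\cite{JJZ}, and near Diophantine fields on the torus by Fang, Gui and Zhou
\cite{FGZ}. The closest earlier result is that of Qiao, Wu, Xu and Zhai
\cite{QWXZ}, who treated the isentropic compressible system on $\mathbb T^3$
near a Diophantine field. These three-dimensional results rest on a Poincar\'e
inequality in the direction of the field, and there is no such inequality in
$\R^3$. For models with viscosity in place of friction, see
\cite{LXZ,XZ,AZ,LLWX}.

Our aim is to solve the Cauchy problem \eqref{MHD} in $\R^3$ near
$(\rho_\infty,0,0,B_\infty)$, where $\rho_\infty>0$ and $B_\infty\ne0$, and to
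find the leading term of the solution as $t\to\infty$. To our knowledge global
existence was open here, also for isentropic and for incompressible flows. By a
rotation and a change of units we may take $\rho_\infty=\tau=1$ and
$B_\infty=e_3$. Set
\[
\begin{gathered}
n=\rho e^S,\quad a=n-1,\quad b=B-e_3,\quad \zeta=e^{-S}-1,\quad
w=(a,b),\quad U=(w,u),\\
D=\pa_t+u\cdot\na,\qquad f=Du+u,\qquad q=p(n)-p(1)+\tfrac12(|B|^2-1).
\end{gathered}
\]
Since $n$ satisfies the continuity equation and $\rho=n(1+\zeta)$, the system
\eqref{MHD} becomes
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
Dw+M_j(w)\pa_ju=0,\\
(1+\zeta)f+L_j(w)\pa_jw=0,\\
D\zeta=0,\quad\dv b=0,\\
(U,\zeta)|_{t=0}=(U_0,\zeta_0),
\end{array}\right.
\end{equation}
where repeated indices are summed and
\[
\begin{aligned}
M_j\pa_ju&=(n\dv u,\ B\dv u-B\cdot\na u),\\
L_j\pa_jw&=n^{-1}\big(p'(n)\na a+B_i\na b_i-B\cdot\na b\big)
=n^{-1}(\na q-B\cdot\na b).
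\end{aligned}
\]
The matrices $M_j$ are affine in $w$, and $\Sigma M_j=L_j^{T}$ for
$\Sigma(w)=\mathrm{diag}(p'(n)n^{-2},n^{-1}I_3)$. Hence \eqref{sys} is
symmetrizable hyperbolic. We put
\[
c^2=p'(1),\qquad \kappa=\frac{c^2}{1+c^2},\qquad K=\mathrm{diag}(1,1,\kappa).
\]

\noindent\textbf{Notation.} We write $\norm\cdot$ for the $L^2$ norm, and
$\norm\cdot_m$, $\langle\cdot,\cdot\rangle_m$ for the norm and inner product of
$H^m$. The norm of $\dot H^{-1}$ is $\norm{|\na|^{-1}\cdot}$. We also use norms
that are uniformly local in $x_3$:
\[
\uloc\psi_m=\sup_{r\in\R}\norm\psi_{H^m(\Omega_r)},\qquad
\Omega_r=\R^2\times(r,r+1).
\]
A prime on a vector or an operator denotes its horizontal part, so that
$x=(x',x_3)$. We set $\jt=1+|t|$ and $\Q=\na\Delta^{-1}\dv$. The symbol $O(w)$
stands for a smooth function of $w$ that vanishes at $w=0$. The positive
constants $C,\lambda$, and those implied by $\lesssim$ and $\sim$, depend only
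on $p$.
\smallskip

The size of the initial data is measured by
\begin{equation}\label{eps}
\ep=\norm{(U_0,\zeta_0)}_{10}+\norm{U_0}_{\dot H^{-1}}
+\norm{\langle x_3\rangle w_0}_4 .
\end{equation}
Our first result gives global existence and decay.

\begin{theorem}\label{existence}
There is $\ep_0>0$ such that, if $\dv b_0=0$ and $\ep\le\ep_0$, then
\eqref{sys} has a unique solution $(U,\zeta)\in C([0,\infty);H^{10})$. For all
$t\ge0$,
\begin{gather}
\norm{U}_{10}+\jt^{-1/2}\norm\zeta_{10}\le C\ep\jt^{C\ep},\label{T1}\\
\norm\zeta_4+\jt^{1/4}\norm U_4+\jt^{3/4}\norm{(u,\pa_3w)}_3
+\jt^{5/4}\norm{\pa_tU}_3\le C\ep,\label{T2}\\
\jt^{1/2}\norm w_{W^{2,\infty}}+\jt\norm u_{W^{1,\infty}}\le C\ep.\label{T3}
\end{gather}
\end{theorem}

The proof builds on the idea that Tan, Wang and Wang \cite{TWW}, following
\cite{GW,SG}, used for the Euler--Maxwell system. What the dissipation fails to
control is recovered by interpolating twice: with a negative Sobolev norm at
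low frequencies, and with a higher Sobolev norm at high frequencies. The new
difficulty is that \eqref{sys} is critical. The growth of the energy is
governed by $\norm{\na u}_{L^\infty}+\norm{\na w}_{L^\infty}^2$, which at the
linear decay rates is of order $t^{-1}$. Thus we cannot afford any loss of
decay, while interpolation always loses some.

We therefore interpolate only in terms that have decay to spare. Let
\[
h=B/n-e_3,\qquad Z=n^{-1}B\cdot\na,\qquad \Pi=\Q(b\cdot\na b).
\]
The two interpolations give
\begin{equation}\label{Darcy}
u=K(Zh-\Pi)+R,\qquad \norm R_4\lesssim\ep\jt^{-13/16},
\end{equation}
whereas the critical rate is $t^{-3/4}$. We then use Lagrangian coordinates
that straighten the field lines, a device taken from \cite{LXZ,XZ,AZ}. In them
\eqref{Darcy} is a one-dimensional heat equation for the displacement. Its only
critical source is $\Pi$, which loses no derivative, as in the work of Ebin and
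Marsden \cite{EM}. So the heat kernel restores the exact rate. The pairing of a
decaying low norm with a growing high norm is in the spirit of Guo and Tice
\cite{GT}.

To describe the solution at large times we need two quantities attached to the
data. By Lemma \ref{labels} below, for each $y'\in\R^2$ there is exactly one
field line $x'=\ell(x_3)$ of $B_0$ with $\ell(-\infty)=y'$. We define
\[
\varphi(y')=\ell(+\infty),\qquad
\mu_0(y')=\int_\R\Big(\frac{n_0}{B_{0,3}}-1\Big)(\ell(x_3),x_3)\,dx_3 .
\]
The \emph{field line mapping} $\varphi$ preserves area. For isentropic flows,
$\mu_0$ is the excess mass per unit magnetic flux. Consider the two-point
problem for the Euler equations in $\R^2$, for $0\le s\le1$:
\begin{equation}\label{Euler}
\left\{
\begin{array}{l}
\pa_sv+v\cdot\na'v+\na'\pi=0,\quad \dv'v=0,\quad \na'\pi=-\Q'(v\cdot\na'v),\\
\pa_s\Phi=v(s,\Phi),\quad\Phi(0)=\id,\quad\Phi(1)=\varphi .
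\end{array}\right.
\end{equation}
It has a unique small solution (Lemma \ref{geodesic}). We let
$\mu(s)=\mu_0\circ\Phi(s)^{-1}$ and, for $k\in\{1,\kappa\}$,
\[
g_k(t,x_3)=\frac{e^{-x_3^2/(4k\jt)}}{\sqrt{4\pi k\jt}},\qquad
\theta_k(t,x_3)=\int_{-\infty}^{x_3}g_k(t,z)\,dz .
\]

\begin{theorem}\label{profile}
If $\ep_0$ is small enough, the solution of Theorem \ref{existence} satisfies
\begin{equation}\label{T4}
\norm{b'-g_1v(\theta_1,x')}+\norm{b_3+\kappa g_\kappa\mu(\theta_1,x')}
+\norm{c^2a-\kappa g_\kappa\mu(\theta_1,x')}\le C\ep\jt^{-5/16}.
\end{equation}
\end{theorem}

Solutions of \eqref{Euler} are geodesics in the group of area-preserving maps
\cite{A,EM}. It is known formally in solar physics that slender magnetostatic
braids solve the two-dimensional Euler equations with $x_3$ in the role of time
\cite{vB}. Theorem \ref{profile} shows that the dynamics selects such a
geodesic, with the error function $\theta_1$ as its time. We prove it by an
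$L^2$ stability estimate for the heat equation coming from \eqref{Darcy}.

\begin{Corollary}\label{sharp}
In the setting of Theorem \ref{profile},
\begin{equation}\label{T5}
\lim_{t\to\infty}\sqrt{8\pi t}\,\big(c^2\norm a^2+\norm b^2+\norm u^2\big)
=\norm{v(0)}_{L^2(\R^2)}^2+\sqrt\kappa\,\norm{\mu_0}_{L^2(\R^2)}^2 .
\end{equation}
Thus $\norm{U(t)}$ is exactly of order $t^{-1/4}$ if and only if
$(\varphi,\mu_0)\neq(\id,0)$. Moreover, each particle on the field line
labelled $y'$ converges to a point of the vertical line over
$\Phi(\frac12,y')$, and $S(t)$ converges in $L^2$.
\end{Corollary}

The argument also gives a three-dimensional counterpart of \cite{WWX}.

\begin{theorem}\label{incomp}
Theorems \ref{existence} and \ref{profile} hold for the incompressible system
\[
Du+u+\na q=B\cdot\na B,\qquad DB=B\cdot\na u,\qquad\dv u=\dv B=0
\]
in $\R^3$, with $n=\kappa=1$ and the terms involving $a$ and $\zeta$ omitted.
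The $\dot H^{-1}$ norm may then be removed from \eqref{eps}.
\end{theorem}

We add two remarks on these results.

\begin{Remark}
Every sufficiently small $C_c^\infty$ perturbation with $\dv b_0=0$ is allowed.
We assume no symmetry, and no vanishing of integrals along field lines. Compared
with \cite{QWXZ}, the domain is $\R^3$, the direction of the field is arbitrary
and the entropy may vary. We do not claim that the exponents $10$ and $5/16$
are optimal, or that the $H^{10}$ norm stays bounded.
\end{Remark}

\begin{Remark}
Every small Euler flow with a stream function in $H^{11}$ occurs in \eqref{T4}.
Indeed, let $v$ solve the Euler equations on $[0,1]$ with
$v(0)=\na'^\perp\psi$ and $\psi$ small in $H^{11}(\R^2)$. Let $\chi$ be smooth
and nondecreasing, with $\chi=0$ for $x_3\le0$ and $\chi=1$ for $x_3\ge1$. Take
$a_0=\zeta_0=0$, $u_0=0$ and $b_0=\pa_3\chi\,(v(\chi,x'),0)$. Then $\ep$ is
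small, and the field lines are $x'=\Phi(\chi(x_3),y')$. By uniqueness in
\eqref{Euler}, the profile is given by this $v$. It has the separated form
$g_1(t,x_3)\tilde v(x')$ of a linear diffusion wave only when $v$ is
stationary.
\end{Remark}

Section \ref{section2} contains the energy estimates, the negative Sobolev
estimates and the estimates along the field lines. The results above are proved
in Section \ref{section3}.

\section{Nonlinear energy estimates}\label{section2}

\subsection{Preliminary}

We use the Moser inequalities \cite[Chapter 2]{M}: for $|\alpha|\le m$,
\begin{equation}\label{Moser}
\begin{aligned}
\norm{\psi\chi}_m&\lesssim\norm\psi_{L^\infty}\norm\chi_m
+\norm\psi_m\norm\chi_{L^\infty},\\
\norm{[\pa^\alpha,\psi]\chi}&\lesssim\norm{\na\psi}_{L^\infty}\norm\chi_{m-1}
+\norm\psi_m\norm\chi_{L^\infty}.
\end{aligned}
\end{equation}
If $\norm w_{L^\infty}$ is small, we also have $\norm{O(w)}_m\lesssim\norm w_m$
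and $\uloc{O(w)}_m\lesssim\uloc w_m$. The Sobolev embedding and product
theorems on each slab $\Omega_r$ give $\norm\psi_{L^\infty}\lesssim\uloc\psi_2$
and, after summation over $r\in\mathbb Z$,
\begin{equation}\label{prod}
\norm{\psi\chi}_k\lesssim\uloc\psi_i\norm\chi_j\qquad
\text{if } i,j\ge k\ge0\text{ and } i+j\ge k+2 .
\end{equation}

\begin{lemma}\label{Agmon}
For any integer $m\geq0$,
\[
\uloc\psi_m^2\lesssim\norm\psi_m\norm{\pa_3\psi}_m,\qquad
\norm\psi_{L^\infty}^2\lesssim\norm\psi_2\norm{\pa_3\psi}_1,\qquad
\uloc\psi_4^2\lesssim\norm\psi_6\norm{\pa_3\psi}_2 .
\]
\end{lemma}
\begin{proof}
Integration in $x_3$ and Plancherel's theorem in $x'$ give
\[
\sup_{x_3}\norm{\psi(\cdot,x_3)}_{H^{(j+k)/2}(\R^2)}^2
\lesssim\norm\psi_j\norm{\pa_3\psi}_k .
\]
For the first inequality, apply this to $\pa^\alpha\psi$ with $j=k=0$. For the
second, take $(j,k)=(2,1)$. For the third, $(j,k)=(6,2)$ controls the purely
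horizontal derivatives, and the others are bounded by
$\norm{\pa_3\psi}_3^2\lesssim\norm{\pa_3\psi}_4\norm{\pa_3\psi}_2$.
\end{proof}

\begin{lemma}\label{heat}
Let $\mathcal T(t)=e^{tK\pa_3^2}$. For $j=0,1$ and any integer $m\ge0$,
\begin{gather*}
\norm{\pa_3^j\mathcal T(t)\psi}_m+t^{1/4}\uloc{\pa_3^j\mathcal T(t)\psi}_m
\lesssim t^{-j/2}\norm\psi_m,\qquad
\uloc{\mathcal T(t)\psi}_m\lesssim\uloc\psi_m,\\
\jt^{1/4}\norm{\mathcal T(t)\psi}_m+\jt^{1/2}\uloc{\mathcal T(t)\psi}_m
\lesssim\norm{\langle x_3\rangle\psi}_m .
\end{gather*}
\end{lemma}
\begin{proof}
Each component of $\mathcal T(t)$ is a convolution in $x_3$ with a Gaussian.
Use Young's inequality for $L^2(\R^2)$-valued functions, the bound
$\int\norm{\psi(\cdot,x_3)}_{L^2}dx_3\lesssim\norm{\langle x_3\rangle\psi}$,
Lemma \ref{Agmon}, and the translation invariance of $\uloc\cdot_m$.
\end{proof}

This lemma will be combined with the elementary bound
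\begin{equation}\label{conv}
\int_0^t(t-s)^{-r_1}\langle s\rangle^{-r_2}\,ds\lesssim\jt^{1-r_1-r_2}
\qquad\text{for fixed } r_1,r_2\in[0,1).
\end{equation}

Our displacements will not decay as $x_3\to+\infty$. The next lemma allows for
this.

\begin{lemma}\label{comp}
If $\uloc\eta_4$ is sufficiently small, then $X=\id+\eta$ is a $C^2$
diffeomorphism of $\R^3$, and for $0\le j\le4$,
\[
\norm{\psi\circ X}_j\sim\norm\psi_j,\qquad
\uloc{\psi\circ X}_j\sim\uloc\psi_j,\qquad
\norm{\langle y_3\rangle\,\psi\circ X}_j\sim\norm{\langle x_3\rangle\psi}_j .
\]
\end{lemma}
\begin{proof}
We have $\eta\in C^2$ and $|\eta|+|\na\eta|\le\frac12$, so $X$ is a
diffeomorphism. We claim that
$\norm{\psi\circ X}_{H^j(\Omega_r)}\sim\norm\psi_{H^j(X(\Omega_r))}$. For $j=0$
this is a change of variables. For $1\le j\le4$, multiplication by
$\na\eta\in H^3(\Omega_r)$ has small norm on $H^{j-1}(\Omega_r)$. By the chain
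rule, $\na(\psi\circ X)$ and $(\na\psi)\circ X$ then have comparable norms in
that space, and the claim follows by induction. Finally, for $r\in\mathbb Z$,
the set $X(\Omega_r)$ meets only the slabs of integer index $r-1$, $r$, $r+1$.
\end{proof}

For functions independent of $x_3$, Lemma \ref{comp} gives the corresponding
statement in $H^j(\R^2)$. We now straighten the initial field lines.

\begin{lemma}\label{labels}
If $\ep$ is small, there is a diffeomorphism $X_0=\id+\eta_0$ such that
\begin{equation}\label{eta0}
\eta_0(y)=\int_{-\infty}^{y_3}h_0(X_0(y',z))\,dz,\qquad
\uloc{\eta_0}_4+\norm{\langle y_3\rangle\pa_3\eta_0}_4\lesssim\ep .
\end{equation}
The limit $\eta_+=\eta_0(\cdot,+\infty)$ equals $(\varphi-\id,-\mu_0)$, and
\begin{equation}\label{etaplus}
\det\na'\varphi=1,\qquad
\norm{\eta_+}_{H^4(\R^2)}+\norm{\eta_0-\eta_+\mathbf 1_{y_3>0}}\lesssim\ep .
\end{equation}
\end{lemma}
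\begin{proof}
We have $\norm{\langle x_3\rangle h_0}_4\lesssim\ep$ and
$\uloc{\int_{-\infty}^{y_3}\psi\,dz}_4\lesssim\norm{\langle y_3\rangle\psi}_4$.
By Lemma \ref{comp}, the integral in \eqref{eta0} therefore maps a ball
$\{\uloc{\eta_0}_4\le C\ep\}$ into itself. This ball is complete for the
$L^\infty$ distance. The map is a contraction for that distance, since
$\sum_{r\in\mathbb Z}\norm{\na h_0}_{L^\infty(\Omega_r)}\lesssim\ep$. This
proves \eqref{eta0} and the bound for $\eta_+$. Hardy's inequality on the two
half-lines gives
$\norm{\eta_0-\eta_+\mathbf 1_{y_3>0}}\le2\norm{y_3\pa_3\eta_0}$.

Since $\pa_3X_0=(B_0/n_0)\circ X_0$, the curves $X_0(y',\cdot)$ are field
lines, and they fill $\R^3$. Along them $dx_3=(B_{0,3}/n_0)\,dy_3$, which
identifies $\eta_+$. By Liouville's formula and $\dv B_0=0$, the function
$(n_0\circ X_0)\det\na X_0$ does not depend on $y_3$. Its limits at $-\infty$
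and $+\infty$ are $1$ and $\det\na'\varphi$.
\end{proof}

\subsection{Energy estimates}

Let $(U,\zeta)\in C([0,T];H^{10})\cap C^1([0,T];H^9)$ solve \eqref{sys}. Define
$X=\id+\eta$ by $\pa_tX=u(t,X)$ and $X(0)=X_0$. In the rest of Section
\ref{section2} we assume that, on $[0,T]$,
\begin{equation}\label{apriori}
\mathcal N(t):=\jt^{\frac14}\norm U_4+\jt^{\frac12}\uloc w_4
+\jt^{\frac34}\norm u_3+\jt^{\frac54}\norm{\pa_tU}_3+\norm\zeta_4+\uloc\eta_4
\le\delta,
\end{equation}
where $\delta$ is small and $\delta^2\le\ep\le\delta$. Our goal is to replace
$\delta$ by a fixed multiple of
\[
\sigma:=\ep^{1/4}\delta^{3/4}.
\]
Note that $\delta^2\le\ep\le(\ep\delta)^{1/2}\le\sigma\le\delta$.

Let $q_1=c^2a+b_3$ be the linear part of $q$. Separating the linear terms in
\eqref{sys}, we get
\begin{equation}\label{lin}
\pa_tw+\sM u=F,\qquad \pa_tu+u+\sL w=G,
\end{equation}
where
\[
\begin{aligned}
\sM u&=(\dv u,\ e_3\dv u-\pa_3u),&F&=-u\cdot\na w-(M_j(w)-M_j(0))\pa_ju,\\
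\sL w&=\na q_1-\pa_3b,&G&=-u\cdot\na u-(L_j(w)-L_j(0))\pa_jw-\zeta f.
\end{aligned}
\]
With $\Sigma_0=\Sigma(0)$ we have
$\langle V,\sL W\rangle_k=-\langle\Sigma_0\sM V,W\rangle_k$ for all $V,W$.
Since $\dv b=0$, the two terms of $\sL w$ are orthogonal. Hence
\begin{equation}\label{coer}
\norm{\pa_3w}_k+\norm{\na q_1}_k\lesssim\norm{\sL w}_k,\qquad
\norm{\pa_3u}_k\lesssim\norm{\sM u}_k,
\end{equation}
and likewise for the time derivatives.

\begin{lemma}\label{first}
We have
\begin{gather*}
\norm{\pa_3u}_2+\norm{Du}_3\lesssim\delta\jt^{-5/4},\qquad
\norm u_{W^{1,\infty}}+\norm f_{L^\infty}\lesssim\delta\jt^{-1},\\
\norm{(f,\pa_3w,Zw,\na q_1)}_3\lesssim\delta\jt^{-3/4},\qquad
\norm w_{W^{2,\infty}}\lesssim\delta\jt^{-1/2}.
\end{gather*}
\end{lemma}
\begin{proof}
The last bound is immediate from \eqref{apriori}. By \eqref{prod},
$\norm F_2\lesssim\uloc w_3\norm u_3\lesssim\delta^2\jt^{-5/4}$. So \eqref{lin}
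and \eqref{coer} bound $\pa_3u$, and Lemma \ref{Agmon} then bounds
$\norm u_{W^{1,\infty}}$. Next,
$\norm{u\cdot\na u}_3\lesssim\norm u_{W^{1,\infty}}\norm u_4
\lesssim\delta^2\jt^{-5/4}$, which gives the bounds for $Du$ and $f$. Finally,
\[
\norm G_3+\norm{h\cdot\na w}_3\lesssim\norm{u\cdot\na u}_3+\uloc w_3\norm w_4
+\norm\zeta_3\norm f_3\lesssim\delta^2\jt^{-3/4}.
\]
The remaining bounds follow from \eqref{lin}, \eqref{coer} and
$Z=\pa_3+h\cdot\na$.
\end{proof}

The next two inequalities will be applied to derivatives of $U$. We write
\[
e(W,V)=\int_{\R^3}\big(\Sigma(w)W\cdot W+(1+\zeta)|V|^2\big)\,dx .
\]

\begin{lemma}\label{basic}
If $DW+M_j\pa_jV=I_1$ and $(1+\zeta)(DV+V)+L_j\pa_jW=I_2$, then
\begin{equation}\label{E}
\frac d{dt}e(W,V)+\norm V^2\lesssim\delta\jt^{-1}\norm W^2
+\norm{I_1}\norm W+\norm{I_2}^2 .
\end{equation}
If $\pa_tW+\sM V=F_*$ and $\pa_tV+V+\sL W=G_*$, then
\begin{equation}\label{C}
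\frac d{dt}\langle V,\sL W\rangle_k+\frac12\norm{\sL W}_k^2
\lesssim\norm V_{k+1}^2+\norm{(F_*,G_*)}_k^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\Sigma M_j=L_j^T$ and $D\zeta=0$, an integration by parts gives
\[
\begin{split}
\frac d{dt}e+2\int(1+\zeta)|V|^2
&=\int\dv u\,\big(\Sigma W\cdot W+(1+\zeta)|V|^2\big)+(D\Sigma)W\cdot W\\
&\quad+2\int V\cdot(\pa_jL_j)W+\Sigma W\cdot I_1+V\cdot I_2 .
\end{split}
\]
For $(W,V)$ merely in $C([0,T];L^2)$, this is justified by Friedrichs
mollifiers. By $\eqref{sys}_1$ we have $|D\Sigma|\lesssim|\na u|$. The slowly
decaying factor $|\pa_jL_j|\lesssim\delta\jt^{-1/2}$ is always paired with $V$.
So Lemma \ref{first} and Cauchy's inequality give \eqref{E}. The estimate
\eqref{C} follows from
\[
\frac d{dt}\langle V,\sL W\rangle_k=\langle G_*-V-\sL W,\sL W\rangle_k
-\langle\Sigma_0\sM V,F_*-\sM V\rangle_k .\qedhere
\]
\end{proof}

If $\pa$ is $\pa^\alpha$ or $\pa^\alpha\pa_t$, then \eqref{E} applies to
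$(\pa w,\pa u)$ with
\begin{equation}\label{I12}
\begin{aligned}
I_1&=-[\pa,u\cdot\na]w-[\pa,M_j]\pa_ju,\\
I_2&=-(1+\zeta)[\pa,u\cdot\na]u-[\pa,L_j]\pa_jw-[\pa,\zeta]f .
\end{aligned}
\end{equation}
We first treat the spatial derivatives.

\begin{lemma}\label{space}
For $m=4$ and $m=10$ there is a functional
$\mathcal E_m\sim\norm U_m^2+\jt^{-1}\norm\zeta_m^2$ such that
\begin{equation}\label{Em}
\frac d{dt}\mathcal E_m+\lambda\norm u_m^2\le C\delta\jt^{-1}\mathcal E_m .
\end{equation}
Moreover,
\begin{equation}\label{top}
\mathcal E_{10}^{1/2}+\norm{(Du,\pa_tw,Zw)}_9\lesssim\ep\jt^{C\delta}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Y^2=\norm U_m^2+\jt^{-1}\norm\zeta_m^2$ and $\pa=\pa^\alpha$ with
$|\alpha|\le m$. By \eqref{Moser} and Lemma \ref{first},
\[
\norm{I_1}\lesssim\delta\jt^{-1}\norm w_m+\delta\jt^{-1/2}\norm u_m
\]
and
\[
\begin{split}
\norm{I_2}+\norm{(F,G,u\cdot\na u)}_{m-1}
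&\lesssim\norm U_{W^{1,\infty}}\norm U_m+\norm\zeta_m\norm f_{L^\infty}
+\norm\zeta_{W^{1,\infty}}\norm f_{m-1}\\
&\lesssim\delta\jt^{-1/2}Y+\delta\norm f_{m-1}.
\end{split}
\]
Since $f=-\sL w+G+u\cdot\na u$, it follows that
\begin{equation}\label{fm}
\norm f_{m-1}\lesssim\norm{\sL w}_{m-1}+\delta\jt^{-1/2}Y .
\end{equation}
The equation $D\zeta=0$ gives
$\frac d{dt}\norm\zeta_m^2\lesssim\delta\jt^{-1}\norm\zeta_m^2
+\delta\norm u_m\norm\zeta_m$. Hence
\[
\frac d{dt}\big(\jt^{-1}\norm\zeta_m^2\big)
\lesssim\delta\jt^{-1}Y^2+\delta\norm u_m^2 .
\]
For a small fixed $\nu_0>0$, put
\[
\mathcal E_m=\sum_{|\alpha|\le m}e(\pa^\alpha w,\pa^\alpha u)
+\nu_0\langle u,\sL w\rangle_{m-1}+\jt^{-1}\norm\zeta_m^2\sim Y^2 .
\]
Then Lemma \ref{basic} and the bounds above yield
\[
\frac d{dt}\mathcal E_m+2\lambda\big(\norm u_m^2+\norm{\sL w}_{m-1}^2\big)
\lesssim\delta\jt^{-1}Y^2+\delta\big(\norm u_m^2+\norm{\sL w}_{m-1}^2\big).
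\]
This gives \eqref{Em} for small $\delta$. Gronwall's lemma bounds
$\mathcal E_{10}$. The other terms in \eqref{top} are at most
$C\mathcal E_{10}^{1/2}$, by \eqref{fm}, \eqref{lin} and \eqref{Moser}.
\end{proof}

We turn to the time derivatives $W=\pa_tw$ and $V=\pa_tu$. Set
\[
\mathcal D=\norm V_3^2+\norm{\sL W}_2^2,\qquad
\Theta^2=\jt\norm u_4^2+\jt^3\mathcal D+\delta^2\jt^{-1/2}.
\]
By this definition and \eqref{apriori},
\begin{equation}\label{scale}
\norm u_4\le\jt^{-1/2}\Theta,\qquad
\norm{\pa_tU}_3\le\delta\jt^{-5/4}\le\jt^{-1}\Theta,\qquad
\mathcal D^{1/2}\le\jt^{-3/2}\Theta .
\end{equation}

\begin{lemma}\label{time}
There are functionals $\mathcal F_1\sim\norm u_3^2+\norm{\pa_tU}_3^2$ and
$\mathcal F_2\sim\norm{\pa_tU}_3^2$ such that
\begin{equation}\label{F12}
\frac d{dt}\mathcal F_1+\lambda\mathcal F_2\le C\delta\jt^{-2}\Theta^2,\qquad
\frac d{dt}\mathcal F_2+\lambda\mathcal D\le C\delta\jt^{-3}\Theta^2 .
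\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1: The terms $\pa_tF$ and $\pa_tG$.}
Since $\pa_t\zeta=-u\cdot\na\zeta$, Lemma \ref{first} gives
\begin{equation}\label{zt}
\norm{f\pa_t\zeta}_3\lesssim\norm\zeta_4
\big(\norm u_{L^\infty}\norm f_3+\norm f_{L^\infty}\norm u_3\big)
\lesssim\delta^3\jt^{-7/4}\le\delta\jt^{-3/2}\Theta .
\end{equation}
By \eqref{prod} and \eqref{scale},
\[
\norm{\pa_t(F,G,u\cdot\na u)}_2
\lesssim\uloc U_3\norm{\pa_tU}_3+\norm{f\pa_t\zeta}_2+\delta\norm{\pa_tf}_2
\lesssim\delta\jt^{-3/2}\Theta+\delta\norm{\pa_tf}_2 .
\]
As $\pa_tf=-\sL W+\pa_t(G+u\cdot\na u)$, we conclude that
\begin{equation}\label{Gt}
\norm{\pa_tf}_2\lesssim\jt^{-3/2}\Theta,\qquad
\norm{\pa_t(F,G)}_2\lesssim\delta\jt^{-3/2}\Theta .
\end{equation}

{\it Step 2: The commutators.}
Take $\pa=\pa^\alpha\pa_t$ with $|\alpha|\le3$ in \eqref{I12}. By \eqref{prod}
and \eqref{scale}--\eqref{Gt},
\[
\norm{I_2}\lesssim\norm u_4\norm V_3+\uloc w_4\norm W_3+\norm{f\pa_t\zeta}_3
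+\norm\zeta_4\norm{\pa_tf}_2\lesssim\delta\jt^{-3/2}\Theta .
\]
Since $M_j$ is affine, $I_1$ is a linear combination of products
$\pa^\beta w\,\pa^\gamma V$ and $\pa^\beta u\,\pa^\gamma W$ with $|\beta|\ge1$
and $|\beta|+|\gamma|\le4$. In a product of the second kind with $|\gamma|=3$,
we put $\na u$ in $L^\infty$. In all other cases we use \eqref{prod}. Thus
\[
\norm{I_1}\lesssim\uloc w_4\norm V_3+\norm{\na u}_{L^\infty}\norm W_3
+\norm u_4\uloc W_2\lesssim\delta\jt^{-2}\Theta+\norm u_4\uloc W_2 .
\]
For the last term we use the dissipation of $\pa_3W$. By Lemma \ref{Agmon},
\eqref{coer} and \eqref{scale},
\[
\uloc W_2\lesssim\norm W_2^{1/2}\mathcal D^{1/4}\le\jt^{-5/4}\Theta .
\]
Therefore
\[
\norm{I_1}\norm W_3\lesssim\delta\jt^{-3}\Theta^2
+\jt^{-1/2}\Theta\cdot\jt^{-5/4}\Theta\cdot\delta\jt^{-5/4}
\lesssim\delta\jt^{-3}\Theta^2 .
\]
Lemma \ref{basic} and \eqref{Gt} now give the second inequality in \eqref{F12}
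for
\[
\mathcal F_2=\sum_{|\alpha|\le3}e(\pa^\alpha W,\pa^\alpha V)
+\nu_0\langle V,\sL W\rangle_2 .
\]

{\it Step 3: The dissipation of $W$.}
From $\pa_tV+V+\sL W=\pa_tG$ and $\sM u=F-W$ we obtain
\[
\frac d{dt}\Big(\frac12\norm u_3^2+\langle u,V\rangle_3\Big)
+\langle\Sigma_0W,W\rangle_3
=\norm V_3^2+\langle\Sigma_0F,W\rangle_3+\langle u,\pa_tG\rangle_3 .
\]
The last two terms are bounded by a constant times
\[
\uloc w_4\norm u_4\norm W_3+\norm u_4\norm{\pa_tG}_2
\lesssim\delta\jt^{-2}\Theta^2 .
\]
It remains to take
$\mathcal F_1=\frac12\norm u_3^2+\langle u,V\rangle_3+C_1\mathcal F_2$ with
$C_1$ large.
\end{proof}

We can now carry out the first interpolation. It gains one derivative, and it
improves the constant $\delta$ to $\sigma$.

\begin{lemma}\label{high}
We have
$\norm{(Du,\pa_tw,\zeta f)}_4\lesssim\sigma\jt^{-13/16}$ and
$\norm{Zw}_4\lesssim\sigma\jt^{-1/2}$.
\end{lemma}
\begin{proof}
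We use $\norm\psi_4\lesssim\norm\psi_3^{3/4}\norm\psi_7^{1/4}$. By
\eqref{apriori}, Lemma \ref{first} and \eqref{top},
\[
\norm{(Du,\pa_tw)}_4\lesssim\sigma\jt^{-15/16+C\delta},\qquad
\norm{Zw}_4\lesssim\sigma\jt^{-9/16+C\delta}.
\]
In the same way,
$\norm u_6\lesssim\norm u_3^{4/7}\norm u_{10}^{3/7}
\lesssim\delta\jt^{-3/7+C\delta}$. The third inequality of Lemma \ref{Agmon}
then gives $\uloc u_4\lesssim\delta\jt^{-47/56+C\delta}$. Finally,
$\norm{\zeta f}_4\lesssim\norm\zeta_4(\uloc u_4+\norm{Du}_4)$. Since
$47/56>13/16$ and $\delta^2\le\sigma$, the lemma follows for small $\delta$.
\end{proof}

\subsection{Negative Sobolev estimates}

The second interpolation shows that the gradient of the total pressure equals
$\Pi$ up to a faster decaying error.

\begin{lemma}\label{negative}
We have
\begin{gather}
\norm\Pi_4\lesssim\delta^2\jt^{-3/4},\qquad
\norm{\na q-\Pi}_4\lesssim\sigma\jt^{-13/16},\label{press}\\
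\norm q_4\lesssim\sigma\jt^{-3/8},\qquad
\uloc q_4\lesssim\sigma\jt^{-9/16}.\label{qq}
\end{gather}
\end{lemma}
\begin{proof}
{\it Step 1: The $\dot H^{-1}$ norm.}
In terms of $\tilde u=nu$, the system \eqref{sys} reads
\begin{equation}\label{cons}
\begin{aligned}
\pa_tw+\sM\tilde u&=\big(0,\ \na\times(u\times(b-ae_3))\big),\\
\pa_t\tilde u+\tilde u+\sL w&=\Gamma:=\dv(b\otimes b-\tilde u\otimes u)
-\na(q-q_1)-n\zeta f .
\end{aligned}
\end{equation}
Since $L^{6/5}\subset\dot H^{-1}$, we have
$\norm{\tilde u(0)}_{\dot H^{-1}}\lesssim\ep$ and
\[
\norm\Gamma_{\dot H^{-1}}\lesssim\norm U_{L^\infty}\norm U
+\norm\zeta_{L^3}\norm f\lesssim\delta^2\jt^{-3/4}.
\]
The first right-hand side in \eqref{cons} has $\dot H^{-1}$ norm at most
$C\norm w_{L^\infty}\norm u\lesssim\delta^2\jt^{-5/4}$. In particular
\eqref{cons} shows that $(w,\tilde u)$ stays in $\dot H^{-1}$. The quantity
$\mathcal E_{-1}=\norm{\Sigma_0^{1/2}w}_{\dot H^{-1}}^2
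+\norm{\tilde u}_{\dot H^{-1}}^2$ then satisfies
\[
\frac d{dt}\mathcal E_{-1}+\norm{\tilde u}_{\dot H^{-1}}^2
\lesssim\delta^2\jt^{-5/4}\mathcal E_{-1}^{1/2}+\delta^4\jt^{-3/2}.
\]
Hence $\mathcal E_{-1}^{1/2}\lesssim\ep+\delta^2\lesssim\ep$.

{\it Step 2: Interpolation.}
By Step 1 and Lemma \ref{first},
\begin{equation}\label{q1}
\norm{q_1}\le\norm{q_1}_{\dot H^{-1}}^{1/2}\norm{\na q_1}^{1/2}
\lesssim(\ep\delta)^{1/2}\jt^{-3/8}.
\end{equation}
As $\Q b=0$, \eqref{cons} gives $(\pa_t+1)\Q\tilde u=-\na q_1+\Q\Gamma$.
Integrating this equation, we get
\[
\norm{\Q\tilde u}_{\dot H^{-1}}\lesssim(\ep\delta)^{1/2}\jt^{-3/8}.
\]
On the other hand, $\norm{\na\Q\tilde u}_k=\norm{\dv\tilde u}_k=\norm{\pa_ta}_k$.
By \eqref{apriori} and Lemma \ref{high},
\begin{equation}\label{Qu}
\norm{\Q\tilde u}_4\lesssim\norm{\Q\tilde u}_{\dot H^{-1}}^{1/2}
\norm{\pa_ta}^{1/2}+\norm{\pa_ta}_3\lesssim\sigma\jt^{-13/16}.
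\end{equation}

{\it Step 3: The pressure.}
Since $\dv(b\cdot\na b)=\pa_ib_j\pa_jb_i$, \eqref{prod} gives
\[
\norm\Pi_4\lesssim\norm{b\cdot\na b}+\norm{\pa_ib_j\pa_jb_i}_3
\lesssim\uloc b_4\norm b_4\lesssim\delta^2\jt^{-3/4}.
\]
Multiplying $\eqref{sys}_2$ by $n$ and applying $\Q$, we find
\[
\na q-\Pi=-\Q\tilde u-\Q(nDu+n\zeta f).
\]
So \eqref{press} follows from \eqref{Qu} and Lemma \ref{high}. In particular
$\norm{\na q}_4\lesssim\sigma\jt^{-3/4}$. Together with \eqref{q1}, the bound
$\norm{q-q_1}\lesssim\delta^2\jt^{-3/4}$ and Lemma \ref{Agmon}, this gives
\eqref{qq}.
\end{proof}

\subsection{Estimates along the field lines}

We now recover the exact decay rate of $w$.

\begin{lemma}\label{lines}
We have $\pa_3\eta=h\circ X$ and
\begin{equation}\label{heq}
\pa_t\eta-K\pa_3^2\eta=(R-K\Pi)\circ X,\qquad
\norm R_4\lesssim\sigma\jt^{-13/16}.
\end{equation}
Moreover,
\begin{equation}\label{wsharp}
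\jt^{1/4}\norm w_4+\jt^{1/2}\uloc w_4+\norm\zeta_4+\uloc\eta_4\lesssim\sigma .
\end{equation}
\end{lemma}
\begin{proof}
The linear part of the map $w\mapsto(q,h)$ is $(c^2a+b_3,\,b-ae_3)$, which is
invertible. Thus $w$ is a smooth function of $(q,h)$ near $0$, and
\begin{equation}\label{bh}
b=Kh+(1-\kappa)qe_3+\mathcal Q(w),
\end{equation}
where $\mathcal Q$ is smooth and $|\mathcal Q(w)|\lesssim|w|^2$. The equation
$\eqref{sys}_2$ says that
\[
u=Zb-n^{-1}\na q-Du-\zeta f .
\]
We insert \eqref{bh} and use $\na q-(1-\kappa)e_3\pa_3q=K\na q$. This gives
$u=K(Zh-\Pi)+R$ with
\[
R=-K(\na q-\Pi)-Du-\zeta f+O(w)Zw+O(w)\na q .
\]
By \eqref{prod} and Lemmas \ref{high} and \ref{negative}, the last two terms
have $H^4$ norm at most $C\delta\sigma\jt^{-1}$, and the others at most
$C\sigma\jt^{-13/16}$.

Next, $\eqref{sys}_1$ implies $D(B/n)=(B/n)\cdot\na u$. Hence, for fixed $y$,
the vectors $\pa_3X$ and $(B/n)\circ X$ solve the same linear ordinary
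differential equation. They agree at $t=0$ by Lemma \ref{labels}. Therefore
$\pa_3\eta=h\circ X$ and $\pa_3^2\eta=(Zh)\circ X$. Since
$\pa_t\eta=u\circ X$, we obtain \eqref{heq}.

For fixed $y'$, $\eta$ is a bounded classical solution of \eqref{heq}, so
\[
\eta(t)=\mathcal T(t)\eta_0
+\int_0^t\mathcal T(t-s)\big((R-K\Pi)\circ X\big)(s)\,ds .
\]
By Lemma \ref{comp} and \eqref{press}, the source has $H^4$ norm at most
$C\sigma\langle s\rangle^{-3/4}$. Then Lemma \ref{heat}, \eqref{eta0} and
\eqref{conv} give
\begin{align*}
\uloc\eta_4&\lesssim\ep+\sigma\int_0^t(t-s)^{-1/4}\langle s\rangle^{-3/4}ds
\lesssim\sigma,\\
\norm{\pa_3\eta}_4&\lesssim\ep\jt^{-1/4}
+\sigma\int_0^t(t-s)^{-1/2}\langle s\rangle^{-3/4}ds\lesssim\sigma\jt^{-1/4},\\
\uloc{\pa_3\eta}_4&\lesssim\ep\jt^{-1/2}
+\sigma\int_0^t(t-s)^{-3/4}\langle s\rangle^{-3/4}ds\lesssim\sigma\jt^{-1/2}.
\end{align*}
By Lemma \ref{comp}, the last two bounds hold for $h$. By \eqref{qq} they hold
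for $q$, and hence for $w$. Finally, $\zeta\circ X=\zeta_0\circ X_0$, so Lemma
\ref{comp} gives $\norm\zeta_4\lesssim\ep$.
\end{proof}

\section{Proof of theorems}\label{section3}

\subsection{Proof of Theorem \ref{existence}}\

{\it Step 1. Decay of $u$ and $\pa_tU$.}
Assume \eqref{apriori}. For $\nu\in(0,1)$ and $t_0\ge1$, put $\omega=t+t_0$ and
\[
\mathcal L=\omega\mathcal E_4+\nu\omega^2\mathcal F_1+\nu^2\omega^3\mathcal F_2 .
\]
By \eqref{wsharp}, $\mathcal E_4\lesssim\norm u_4^2+\sigma^2\jt^{-1/2}\le\Theta^2$.
Also $\mathcal F_1\lesssim\norm u_4^2+\mathcal F_2$. So \eqref{Em} and
\eqref{F12} give
\[
\begin{split}
&\frac d{dt}\mathcal L+\lambda\big(\omega\norm u_4^2+\nu\omega^2\mathcal F_2
+\nu^2\omega^3\mathcal D\big)\\
&\quad\le C(1+\nu\omega)\norm u_4^2+C(\nu\omega+\nu^2\omega^2)\mathcal F_2
+C\sigma^2\jt^{-1/2}+Ct_0^3\delta\,\Theta^2,
\end{split}
\]
with $C$ independent of $\nu$ and $t_0$. Fix $\nu$ small and $t_0$ large, so
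that half of the dissipation absorbs the first two terms on the right. For
small $\delta$, the other half absorbs the last term, except for a multiple of
$\delta^3\jt^{-1/2}$. Since $\delta^3\le\sigma^2$, we obtain
$\frac d{dt}\mathcal L\lesssim\sigma^2\jt^{-1/2}$. As
$\mathcal L(0)\lesssim\ep^2$, this gives $\mathcal L\lesssim\sigma^2\jt^{1/2}$.
Together with \eqref{wsharp}, we have shown that
\begin{equation}\label{close}
\mathcal N(t)\le C_*\ep^{1/4}\delta^{3/4}\qquad\text{on }[0,T],
\end{equation}
where $C_*$ does not depend on $T,\ep,\delta$.

{\it Step 2. Continuation.}
By \cite{K,M}, the symmetrizable system \eqref{sys} has a unique local solution
in $C([0,T];H^{10})\cap C^1([0,T];H^9)$. It continues as long as its $H^{10}$
norm stays bounded and its $L^\infty$ norm stays small, and the constraint
$\dv b=0$ is propagated. The flow $\Psi$ of $u$ satisfies
$\Psi-\id\in C([0,T];H^4)$, and $\eta-\eta_0=(\Psi-\id)\circ X_0$. Hence
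$\mathcal N$ is continuous. Also $\mathcal N(0)\le C\ep$.

We may assume $\ep>0$. Take $\delta=A\ep$, where $A\ge1$ is fixed so large that
$\mathcal N(0)\le\delta/2$ and $C_*A^{3/4}\le A/2$. Then take $\ep_0$ so small
that $\delta$ is as small as required above and $\delta^2\le\ep$. By
\eqref{close}, the bound $\mathcal N\le\delta$ on $[0,T]$ implies
$\mathcal N\le\delta/2$ there. So \eqref{apriori} holds on the maximal interval
of existence, which is $[0,\infty)$ by \eqref{top}. The estimates
\eqref{T1}--\eqref{T3} follow from \eqref{top}, \eqref{apriori} and Lemma
\ref{first}.\hfill$\Box$

\subsection{Proof of Theorem \ref{profile}}

All the estimates of Section \ref{section2} now hold for $t\ge0$, with $\delta$
and $\sigma$ replaced by $C\ep$. For vector fields $v,z$ on $\R^2$, define
\[
N(v,z)=\Q'(z\cdot\na'v-z\dv'v).
\]
This is a gradient with divergence
$\mathrm{tr}(\na'v\na'z)-\dv'v\,\dv'z$. Hence $N$ is symmetric, and
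\begin{equation}\label{N}
\norm{N(v,z)}\lesssim\norm{\na'v}_{L^\infty}\norm z,\qquad
\norm{N(v,v)}_4\lesssim\norm v_4^2 .
\end{equation}
The following lemma is a version on $\R^2$ of a result of Ebin and Marsden
\cite{EM}. We include a proof. All norms in it are taken on $\R^2$.

\begin{lemma}\label{geodesic}
There is $r_0>0$ such that, if $\det\na'\varphi=1$ and $\norm{\varphi-\id}_4$
is small, then \eqref{Euler} has exactly one solution $v\in C([0,1];H^3)$ with
$\sup_s\norm v_4\le r_0$. It satisfies
\[
\sup_s\norm{(v,\Phi-\id,\pa_s\Phi)}_4\lesssim\norm{\varphi-\id}_4 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal B_r$ be the set of paths $\Phi$ with
$\Phi-\id\in C^1([0,1];L^2)$ and $\sup_s\norm{(\Phi-\id,\pa_s\Phi)}_4\le r$. It
is complete for the distance of $C^1([0,1];L^2)$. For $\Phi\in\mathcal B_r$,
put $v=\pa_s\Phi\circ\Phi^{-1}$ and define $\tilde\Phi$ by
\[
\pa_s^2\tilde\Phi=N(v,v)\circ\Phi,\qquad\tilde\Phi(0)=\id,\qquad
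\tilde\Phi(1)=\varphi .
\]
By Lemma \ref{comp} and \eqref{N}, $\norm{N(v,v)\circ\Phi}_4\lesssim r^2$. For
two paths we have
\begin{gather*}
\norm{v_1-v_2}\lesssim\norm{(v_1-v_2)\circ\Phi_1}
\lesssim\norm{\pa_s(\Phi_1-\Phi_2)}+r\norm{\Phi_1-\Phi_2},\\
\norm{N(v_1,v_1)\circ\Phi_1-N(v_2,v_2)\circ\Phi_2}
\lesssim r\norm{v_1-v_2}+r^2\norm{\Phi_1-\Phi_2}.
\end{gather*}
Thus there is $r_*>0$ such that $\Phi\mapsto\tilde\Phi$ is a contraction of
$\mathcal B_r$ whenever $C\norm{\varphi-\id}_4\le r\le r_*$.

At the fixed point, $\pa_sv+v\cdot\na'v=N(v,v)$. Taking the divergence, we get
\[
(\pa_s+v\cdot\na')\dv'v=-(\dv'v)^2 .
\]
The Jacobian $J=\det\na'\Phi$ satisfies $\pa_sJ=J\,(\dv'v)\circ\Phi$, and
therefore $\pa_s^2J=0$. Since $J=1$ at both endpoints, $J\equiv1$. So
$\dv'v=0$ and \eqref{Euler} holds. Conversely, if $r_0$ is small, the flow of
any solution with $\sup_s\norm v_4\le r_0$ lies in $\mathcal B_{r_*}$ and is a
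fixed point. This gives uniqueness.
\end{proof}

By \eqref{etaplus}, the lemma applies to the field line mapping.

{\it Step 1. The self-similar displacement.}
Define
\[
\bar\eta=\big(\Phi(\theta_1,y')-y',\ -\theta_\kappa\mu_0(y')\big),\qquad
\bar X=\big(\Phi(\theta_1,y'),\,y_3\big),\qquad \bar b=g_1v(\theta_1,x').
\]
The map $\bar X$ is a volume-preserving diffeomorphism with
$|\na\bar X-I|\lesssim\ep$. We let $N$ act on each horizontal plane. Since
$\pa_t\theta_k=k\pa_3^2\theta_k$ and $\pa_s^2\Phi=N(v,v)\circ\Phi$,
\begin{equation}\label{bar}
\pa_3\bar\eta=\big(\bar b,\,-g_\kappa\mu(\theta_1,x')\big)\circ\bar X,\qquad
(\pa_t-K\pa_3^2)\bar\eta=-\big(N(\bar b,\bar b),0\big)\circ\bar X .
\end{equation}
By \eqref{heq}, the difference $d=\eta-\bar\eta$ solves
\begin{equation}\label{deq}
(\pa_t-K\pa_3^2)d=R\circ X-K(\Pi\circ X-\Pi\circ\bar X)
-K\big(\Pi-(N(\bar b,\bar b),0)\big)\circ\bar X .
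\end{equation}
The functions $\theta_k(0)-\mathbf 1_{y_3>0}$ have Gaussian tails, so
$\norm{\bar\eta(0)-\eta_+\mathbf 1_{y_3>0}}\lesssim\ep$. By Lemma \ref{labels},
$\norm{d(0)}+\norm{\pa_3d(0)}\lesssim\ep$. Moreover $\pa_td$ and $\pa_3d$ are
bounded in $L^2$. Hence, for each $T>0$,
\[
\mathcal M=\sup_{0\le t\le T}\big(\jt^{-3/16}\norm d+\jt^{5/16}\norm{\pa_3d}\big)
<\infty .
\]

{\it Step 2. Estimate of the source.}
We pass from $X$ to $\bar X$ by changing first the horizontal components and
then the vertical one. The maps $\bar X+r\eta_3e_3$, $0\le r\le1$, are
$C^1$-close to the identity. Therefore
\begin{equation}\label{diff}
\norm{\psi\circ X-\psi\circ\bar X}
\lesssim\norm{\na\psi}_{L^\infty}\norm d+\norm{\pa_3\psi}.
\end{equation}
Take $\psi=h$ and recall that $h\circ X=\pa_3\bar\eta+\pa_3d$. By \eqref{T2},
\eqref{T3} and \eqref{bar}, for $t\le T$,
\begin{equation}\label{hdiff}
\norm{h-(\bar b,-g_\kappa\mu(\theta_1,x'))}\lesssim(\ep+\mathcal M)\jt^{-5/16}.
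\end{equation}
By \eqref{bh} and \eqref{qq} we also have
\begin{equation}\label{bK}
\norm{b-Kh}\lesssim\ep\jt^{-3/8}.
\end{equation}

Next, $\Pi=\Q\dv(b\otimes b)$ gives
$\norm{\pa_3\Pi}_2\lesssim\uloc b_3\norm{\pa_3b}_3\lesssim\ep^2\jt^{-5/4}$. With
\eqref{press} and Lemma \ref{Agmon}, this yields
$\norm{\na\Pi}_{L^\infty}\lesssim\ep^2\jt^{-1}$. So \eqref{diff} gives
\begin{equation}\label{P1}
\norm{\Pi\circ X-\Pi\circ\bar X}\lesssim\ep^2(1+\mathcal M)\jt^{-13/16}.
\end{equation}

The symbols $\xi_i\xi_j\xi_l/|\xi|^2$ of $\Q\dv$ are Lipschitz. Replacing $\xi$
by $(\xi',0)$ changes them by at most $C|\xi_3|$, and turns $\Pi$ into
$(\Q'\dv'(b'\otimes b'),0)$. Since $\dv b=0$,
\[
\Q'\dv'(b'\otimes b')=N(b',b')-2\Q'(b'\pa_3b_3).
\]
Also $N(b',b')-N(\bar b,\bar b)=N(b'+\bar b,b'-\bar b)$. By \eqref{N},
\eqref{hdiff} and \eqref{bK},
\begin{equation}\label{P2}
\begin{split}
\norm{\Pi-(N(\bar b,\bar b),0)}
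&\lesssim\norm b_{L^\infty}\norm{\pa_3b}
+\norm{\na'(b'+\bar b)}_{L^\infty}\norm{b'-\bar b}\\
&\lesssim\ep(\ep+\mathcal M)\jt^{-13/16}.
\end{split}
\end{equation}

{\it Step 3. Conclusion.}
By \eqref{heq}, \eqref{P1} and \eqref{P2}, the right-hand side of \eqref{deq}
has $L^2$ norm at most $C\ep(1+\mathcal M)\jt^{-13/16}$. Duhamel's formula,
Lemma \ref{heat} and \eqref{conv} give $\mathcal M\lesssim\ep+\ep\mathcal M$.
For small $\ep_0$ we get $\mathcal M\lesssim\ep$, uniformly in $T$. The first
two bounds in \eqref{T4} now follow from \eqref{hdiff} and \eqref{bK}. The
third follows from $c^2a=q_1-b_3$ and \eqref{q1}.\hfill$\Box$

\subsection{Proof of Corollary \ref{sharp}}

The $L^2(\R^2)$ norms of $v(s)$ and $\mu(s)$ do not depend on $s$. Moreover
$\int g_k^2\,dx_3=(8\pi k\jt)^{-1/2}$ and $\kappa^2(1+c^{-2})=\kappa$. So
\eqref{T5} follows from \eqref{T4} and \eqref{T2}. By Lemma \ref{geodesic},
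$v(0)=0$ if and only if $\varphi=\id$.

Next,
\[
\sup_{y_3}\norm{d(t,\cdot,y_3)}_{L^2(\R^2)}^2\le2\norm d\norm{\pa_3d}
\lesssim\ep^2\jt^{-1/8}.
\]
Since $d$ is uniformly Lipschitz in $y$, it tends to $0$ uniformly. For fixed
$y_3$ we have $\theta_k\to\frac12$. Hence
\[
X(t,y)\to X_\infty(y):=\big(\Phi(\tfrac12,y'),\ y_3-\tfrac12\mu_0(y')\big).
\]
The maps $X(t)$ are uniformly bi-Lipschitz and have uniformly bounded
displacement. Thus $\psi\circ X(t)^{-1}\to\psi\circ X_\infty^{-1}$ in $L^2$,
first for $\psi\in C_c$ and then, by density, for $\psi\in L^2$. Taking
$\psi=S_0\circ X_0$ gives the convergence of $S(t)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{incomp}}

Local existence and continuation in $H^{10}$ are classical. We take $w=h=b$,
$\Sigma=K=I$, $M_j=L_j=-B_jI$ and $\sM=\sL=-\pa_3$. The momentum equation now
contains the extra term $\na q$. Its derivatives are orthogonal to those of
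$u$, so it does not contribute to \eqref{E}. The system \eqref{lin} holds with
$G=(I-\Q)(b\cdot\na b-u\cdot\na u)$, and $I-\Q$ is bounded on every $H^m$. All
terms containing $\zeta$ vanish, so \eqref{fm} and the bound for $\pa_tf$ are
not needed. The bound for $Du$ in \eqref{top} follows directly from
\eqref{lin}. Thus Lemmas \ref{first}--\ref{high} hold with the same proofs,
with $q_1$ omitted.

Applying $\Q$ to the momentum equation gives $\na q-\Pi=-\Q Du$. This yields
\eqref{press} without any negative norm, and $u=Zb-\Pi+R$ with $R=-(I-\Q)Du$.
Since $w=h$, the estimates \eqref{qq} and \eqref{q1} are not needed, and
\eqref{bK} is trivial. The rest of the proof of Lemma \ref{lines}, and the
proofs of Theorems \ref{existence} and \ref{profile}, are
unchanged.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AZ} H. Abidi, P. Zhang, On the global solution of a 3-D MHD system
with initial data near equilibrium, Comm. Pure Appl. Math. 70 (2017).

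\bibitem{A} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de
Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides
parfaits, Ann. Inst. Fourier 16 (1966).

\bibitem{EM} D. G. Ebin, J. Marsden, Groups of diffeomorphisms and the motion
of an incompressible fluid, Ann. of Math. 92 (1970).

\bibitem{FGZ} H. Fang, P. Gui, Y. Zhou, Global stability and asymptotic
behavior for incompressible ideal MHD equations with velocity damping term,
arXiv:2512.23263.

\bibitem{GT} Y. Guo, I. Tice, Decay of viscous surface waves without surface
tension in horizontally infinite domains, Anal. PDE 6 (2013).

\bibitem{GW} Y. Guo, Y. J. Wang, Decay of dissipative equations and negative
Sobolev spaces, Comm. Partial Differential Equations 37 (2012).

\bibitem{JJZ} F. Jiang, S. Jiang, Y. Zhao, Global solutions of
three-dimensional inviscid MHD fluids with velocity damping in horizontally
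periodic domains, arXiv:2105.06080.

\bibitem{JKL} M. J. Jo, J. Kim, J. Lee, Global well-posedness of the partially
damped 2D MHD equations via a direct normal mode method for the anisotropic
linear operator, arXiv:2210.10283.

\bibitem{K} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, Arch. Rational Mech. Anal. 58 (1975).

\bibitem{LLWX} L.-A. Li, Q. Li, J. Wu, X. Xu, Global stability of 3D
compressible non-resistive MHD: hidden damping and rational background fields,
arXiv:2609.14244.

\bibitem{LXZ} F. Lin, L. Xu, P. Zhang, Global small solutions of 2-D
incompressible MHD system, J. Differential Equations 259 (2015).

\bibitem{M} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws
in Several Space Variables, Springer, 1984.

\bibitem{QWXZ} L. Qiao, J. Wu, F. Xu, X. Zhai, Stabilization by a background
magnetic field: global well-posedness of the compressible isentropic ideal MHD
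equations with velocity damping, arXiv:2605.04462.

\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann equation,
Hokkaido Math. J. 14 (1985).

\bibitem{STW} T. C. Sideris, B. Thomases, D. Wang, Long time behavior of
solutions to the 3D compressible Euler equations with damping, Comm. Partial
Differential Equations 28 (2003).

\bibitem{SG} R. M. Strain, Y. Guo, Almost exponential decay near Maxwellian,
Comm. Partial Differential Equations 31 (2006).

\bibitem{TWW} Z. Tan, Y. J. Wang, Y. Wang, Decay estimates of solutions to the
compressible Euler--Maxwell system in $\R^3$, arXiv preprint, July 2012.

\bibitem{vB} A. A. van Ballegooijen, Electric currents in the solar corona and
the existence of magnetostatic equilibrium, Astrophys. J. 298 (1985).

\bibitem{WWX} J. Wu, Y. Wu, X. Xu, Global small solution to the 2D MHD system
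with a velocity damping term, SIAM J. Math. Anal. 47 (2015).

\bibitem{XZ} L. Xu, P. Zhang, Global small solutions to three-dimensional
incompressible magnetohydrodynamical system, SIAM J. Math. Anal. 47 (2015).

\bibitem{Y} W.-A. Yong, Entropy and global existence for hyperbolic balance
laws, Arch. Ration. Mech. Anal. 172 (2004).

\end{thebibliography}
\end{document}
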